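\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\cE{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\heading[1]{\bigskip\begin{center}\bfseries #1\end{center}}

\title{Zeroes of entire Helson zeta functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sets on which a Helson zeta function $\zeta_\chi(s)=\sum\chi(n)n^{-s}$ can vanish when $\chi$ takes values in the $l$-th roots of unity and $\zeta_\chi$ is entire and grows like an $L$-function. A multiset in the halfplane $\Re s<1$ (symmetric, if $l=2$) has this property if and only if it obeys two classical restrictions: a local bound containing the zero-free region of de la Vall\'ee Poussin, and a log-free density estimate. In particular, there are continuum many entire Euler products of order one with coefficients $\pm1$, and the classical error term in the prime number theorem is best possible for them. The results are unconditional.
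\end{abstract}

A Helson zeta function is a series
\[ \zeta_\chi(s)=\sum_{n=1}^\infty\chi(n)n^{-s}=\prod_p\bigl(1-\chi(p)p^{-s}\bigr)^{-1},\qquad \Re s>1, \]
in which $\chi$ is a character, that is, a completely multiplicative function of modulus one. Helson \cite{He} proved that for almost every choice of the values $\chi(p)$ the series converges and is free of zeroes for $\Re s>1/2$.

The remaining characters can behave very differently. Seip \cite{S} prescribed the zeroes of a meromorphic continuation of $\zeta_\chi$ in a strip. Bochkov and Romanov \cite{BR} prescribed zeroes and poles together in $21/40<\Re s<1$, and Bochkov \cite{B} did so with characters taking two or three values. The strongest result of this kind is due to Andersson, who notes that his proof also adapts to finitely many values.

\begin{theorem}{\cite[Theorem 5]{A}}
Any two disjoint multisets in the halfplane $\Re s<1$ without finite accumulation points are the zeroes and the poles of a Helson zeta function meromorphic in $\mathbb C$.
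\end{theorem}

None of these theorems provides a polynomial bound for the continuation. Such a bound is the basis of the theory of $L$-functions. It holds in some halfplane $\Re s>1-\delta$ exactly when the sums $\sum_{n\le x}\chi(n)$ admit a power saving, and, as stressed in \cite{S}, it does restrict the zeroes. The related problem of the zeroes of the series itself, as opposed to those of its continuation, is raised in \cite{HS}. We show that for characters with finitely many values the restrictions can be listed completely.

Let $\cE$ be the class of entire functions $F$ such that, for some constant $c$,
\[ |F(s)|\le(|s|+2)^{c(1+|\Re s|)},\qquad s\in\mathbb C . \]
These functions have order at most one and grow polynomially in vertical strips. The $L$-functions of nonprincipal Dirichlet characters are examples. We write $\mu_l$ for the set of $l$-th roots of unity and $\rho=\beta+i\gamma$ for points of a multiset $Z$. Sums over $Z$ take multiplicities into account, and a function \emph{vanishes on} $Z$ if it has at each point of $Z$ a zero of at least the given multiplicity.

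\begin{theorem}\label{main}
Let $l\ge2$ and let $Z$ be a multiset in the halfplane $\Re s<1$, symmetric with respect to the real axis if $l=2$. The following are equivalent.

\textup{(a)} There is a character $\chi\colon\mathbb N\to\mu_l$ such that $\zeta_\chi$ belongs to $\cE$ and vanishes on $Z$.

\textup{(b)} There is a constant $C$ such that for all $T\ge2$
\begin{gather}
\sup_{t\in\mathbb R}\ \sum_{\rho\in Z,\ |\rho|\le T}\Re\frac1{1+it-\rho}\le C\log T, \tag{L}\\
\sum_{\rho\in Z,\ |\rho|\le T}T^{-C(1-\beta)}\le C. \tag{D}
\end{gather}

When they hold, $\chi$ can be chosen so that in any disc given in advance the zeroes of $\zeta_\chi$ are exactly the points of $Z$. If $Z$ lies in a halfplane $\Re s\ge\alpha$, then \textup{(a)} and \textup{(b)} are also equivalent to the following.

\textup{(c)} There are a character $\chi\colon\mathbb N\to\mu_l$ and an $\alpha'<\alpha$ such that $\zeta_\chi$ is analytic and polynomially bounded for $\Re s>\alpha'$ and vanishes on $Z$.
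\end{theorem}

Condition (L) contains the zero-free region of de la Vall\'ee Poussin and Linnik's bound for the number of zeroes in a small disc. Condition (D) is a form of the log-free estimate $N(\sigma,T)\ll T^{C(1-\sigma)}$. Thus Theorem \ref{main} is a converse to the facts about zeroes on which Linnik's theorem rests. Up to the values of the constants, they are the only upper bounds for the zeroes that follow from the Euler product and the growth.

One cannot ask in (a) that $Z$ be the whole zero set, because by Hadamard's theorem a function $\zeta_\chi\in\cE$ always has infinitely many zeroes. We do not treat poles or optimize constants. For arbitrary unimodular characters, (b) remains necessary after $O(\log\log T)$ zeroes up to height $T$ are discarded; see the last section. So the restriction to three values costs almost nothing.

\begin{corollary}\label{c1}
Let $Z$ lie in a strip $\alpha_1\le\Re s\le\alpha_2<1$ and be symmetric if $l=2$. Then \textup{(a)} holds if and only if $Z$ has $O(\log(|t|+2))$ points with $|\gamma-t|\le1$, for $t\in\mathbb R$. In particular, $\zeta_\chi\in\cE$ for continuum many $\chi\colon\mathbb N\to\{\pm1\}$.
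\end{corollary}

For example, such a function can have $\gg T\log T$ zeroes up to height $T$ on any prescribed line $\Re s=\alpha<1$. We know of no earlier example of an entire Helson zeta function of finite order. A Dirichlet $L$-function acquires poles on the imaginary axis when its missing Euler factors are filled in.

\begin{corollary}\label{c2}
There is a character $\chi\colon\mathbb N\to\{\pm1\}$ with $\zeta_\chi\in\cE$, $\zeta_\chi(1)\ne0$ and $\sum_{n\le x}\chi(n)\ll x^{1-\delta}$ for some $\delta>0$, such that $\zeta_\chi(1-1/\log\gamma+i\gamma)=0$ for arbitrarily large $\gamma$, and
\[ \sum_{p\le x}\chi(p)\log p\ne O\bigl(xe^{-400\sqrt{\log x}}\bigr). \]
\end{corollary}

For such characters Koukoulopoulos \cite[Theorem 1.6]{K} proved the bound $O(xe^{-c\sqrt{\log x}})$, which is therefore sharp apart from $c$. Corollary \ref{c2} is a counterpart, on the ordinary primes, of the theorem of Diamond, Montgomery and Vorhauer \cite{DMV} on Beurling primes; see \cite{Br,BRe} for recent work in that setting. It also shows that a zero-free halfplane, such as the one announced for Dirichlet $L$-functions in \cite{O}, cannot be deduced from the Euler product and the growth alone. We make no use of \cite{O}.

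The general plan, a continuous model followed by a discretization, is that of \cite{DMV,S,B}. Matching many moments on short intervals goes back to Nazarov and Andersson, see \cite{A}. To do it with exponential accuracy we borrow an idea from sigma-delta quantization \cite{Gu}. The main new step is a recursion in which the values at a thin set of primes cancel the low frequencies of the Dirichlet series itself, instead of those of its logarithm. The necessity of (b) is proved by the classical method of Tur\'an and Gallagher \cite{G}.

Below, $p$ always denotes a prime.

\heading{Logarithm of the zeta function}

Call a continuous function $q$ on $[0,\infty)$ \emph{admissible} if it vanishes on $[0,1]$, satisfies $u|q(u)|\le1/4$ for large $u$, and for every $U\ge1$ can be written on $[0,U]$ as
\begin{equation}\label{adm}
q(u)=\int_{\mathbb R}g_U(\tau)e^{i\tau u}d\tau,\qquad \int|g_U|\ll1,\quad \int|\tau g_U(\tau)|\,d\tau\ll e^{U/10}.
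\end{equation}
Put
\[ E_q(s)=\exp\int_0^\infty q(u)e^{-(s-1)u}du,\qquad \Re s>1 . \]

\begin{lemma}\label{discr}
Let $q$ be admissible, and real if $l=2$, and let $\Delta$ be a disc. There is a character $\chi\colon\mathbb N\to\mu_l$ such that $\zeta_\chi/E_q$ extends to a function of class $\cE$ without zeroes in $\Delta$.
\end{lemma}

\begin{lemma}\label{model}
Let $Z$ satisfy \textup{(L)} and \textup{(D)}, and let $\Delta$ be a disc. There is an admissible $q$, real if $Z$ is symmetric, such that $E_q$ extends to a function of class $\cE$ which vanishes on $Z$ and has no further zeroes in $\Delta$.
\end{lemma}

The class $\cE$ is closed under multiplication, so these lemmas show that (b) implies (a), together with the assertion about discs. Clearly (a) implies (c). The next two sections prove Lemma \ref{discr}, the third proves Lemma \ref{model}, and the last one derives (b) from (a) or (c).

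For a compactly supported measure $\nu$ on $\mathbb R$ let $\|\nu\|$ be its total variation and $\widehat\nu(z)=\int e^{-izu}d\nu(u)$. We think of $z$ as related to $s$ by $s=1+iz$. Put $[p]=p^{-1}\delta_{\log p}$. We shall write $\log(\zeta_\chi/E_q)=\sum\widehat Q_n$ with measures $Q_n$ supported in
\[ J_n=[(n+1)/3,\ 3n-1], \]
and expand the exponential according to the degree $n$. The aim is to make the term of degree $n$ extremely small for $|z|\le T_n$. Here and below
\[ a=10^{-5},\qquad T_n=e^{an},\qquad \eps_n=\exp(-T_n^{1/2}). \]

\heading{Values at the primes}

Let $A\ge10$ be an integer depending only on $q$, to be specified in the next section. In these two sections the implied constants and the meaning of the word ``large'' depend only on $q$ and $A$. Fix a large integer $n_1$.

We use two standard facts about primes; see \cite[Chapters 8 and 10]{IK}. The first is Huxley's theorem in the form
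\begin{equation}\label{hux}
\sum_{x<p\le x+y}\log p=y\bigl(1+O((\log x)^{-A})\bigr),\qquad x^{3/5}\le y\le x.
\end{equation}
The second follows from the Vinogradov--Korobov zero-free region and Perron's formula:
\begin{equation}\label{vk}
\sum_{p\le x}p^{-iy}\log p=\frac{x^{1-iy}}{1-iy}+O\bigl(xe^{-(\log x)^{1/7}}\bigr),\qquad |y|\le e^{(\log x)^{5/4}}.
\end{equation}

For $n=n_1+1,n_1+2,\dots$ in turn, list in increasing order the primes with $\log p\in J_n$ that have not yet been reserved, and reserve every $n^A$-th of them. The primes reserved at this step form a set $\cC_n$ and are given \emph{degree} $n$. The primes that are never reserved are \emph{free}, and a free prime has degree $\lceil\log p\rceil$.

Let $u$ be large and let $I\subset[u-1,u+1]$ be an interval of length at least $e^{-u/3}/2$. Only the sets $\cC_n$ with $n\asymp u$ contain primes with $\log p\in I$. Hence the reserved primes form a proportion $O(u^{1-A})$ of these primes, and \eqref{hux} gives
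\begin{equation}\label{free}
\sum_{p\ \mathrm{free},\ \log p\in I}\frac1p=\bigl(1+O(u^{1-A})\bigr)\int_I\frac{dv}v .
\end{equation}
For the same reason the measure $\pi_n=\sum_{p\in\cC_n}[p]$ satisfies
\begin{equation}\label{res}
\pi_n(I)\asymp|I|\,n^{-A-1}\qquad\text{for intervals } I\subset J_n \text{ with } |I|\ge e^{-n/9}.
\end{equation}

\begin{lemma}\label{lfree}
The values $\chi(p)\in\mu_l$ at the free primes can be chosen so that the measures
\[ F_n=\sum_{p\ \mathrm{free},\ \deg p=n}\chi(p)[p]-\mathbf 1_{(n-1,n]}(u)\,q(u)\,du \]
satisfy, for large $n$ and real $t$,
\[ |\widehat F_n(t)|\le e^{-n/4}\quad(|t|\le e^{n/20}),\qquad \widehat F_n(t)\ll n^{-A}\quad(|t|\le e^{n^{6/5}}). \]
\end{lemma}

\begin{proof}
For small $n$ put $\chi(p)=1$. For large $n$ divide $(n-1,n]$ into $\lceil e^{n/3}\rceil$ equal intervals $I$. Choose numbers $b_p$, constant on each $I$, so that
\[ F_n^0=\sum_{p\ \mathrm{free},\ \deg p=n} b_p[p]-\mathbf 1_{(n-1,n]}q\,du \]
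has mass zero on each $I$. Then $|\widehat{F^0_n}(t)|\le|t|e^{-n/3}$.

By \eqref{adm}, $q'\ll e^{n/10}$ on $[0,n]$. Together with \eqref{free} this gives $b_p=q(\log p)\log p+O(n^{1-A})$, and in particular $|b_p|\le1/2$. Therefore
\[ \widehat{F_n^0}(t)=\int g_n(\tau)\Bigl(\sum_{n-1<\log p\le n}\frac{\log p}{p^{1+i(t-\tau)}}-\int_{n-1}^ne^{-i(t-\tau)u}du\Bigr)d\tau+O(n^{-A}). \]
The bracket is bounded. By \eqref{vk} it is $O(n^{-A})$ when $|t|\le e^{n^{6/5}}$ and $|\tau|\le e^n$. The integral of $|g_n|$ over $|\tau|>e^n$ is $O(e^{-n/2})$. So $\widehat{F_n^0}(t)\ll n^{-A}$ in this range of $t$.

The convex hull of $\mu_l$ contains the disc $|w|\le1/2$ if $l\ge3$, and $b_p$ is real if $l=2$. We may thus take independent random $\chi(p)\in\mu_l$ with means $b_p$. Since $\sum p^{-2}\ll e^{-n}$, Hoeffding's inequality shows that for fixed $t$ the difference $\widehat F_n(t)-\widehat{F_n^0}(t)$ exceeds $e^{-n/3}$ in modulus with probability $O(\exp(-ce^{n/3}))$, where $c>0$. This difference has bounded derivative. A union bound over an $e^{-n}$-net gives a choice for which it is $O(e^{-n/3})$ for all $|t|\le e^{n^{6/5}}$.
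\end{proof}

These values are now fixed. The reserved primes will be used to imitate a given density, up to a small remainder $\Xi$ which is passed on to the next degree.

\begin{lemma}\label{round}
Let $n>n_1$ and let $D$ be a continuous function supported in $J_n$, with $|D|\le n^{-2A}$, and real if $l=2$. There are values $\chi(p)\in\mu_l$, $p\in\cC_n$, and a measure $\Xi$ on $[3n-2,3n-1]$, real if $l=2$, such that $\|\Xi\|\le e^{-n/15}$ and
\[ \Bigl|\sum_{p\in\cC_n}\chi(p)p^{-1-it}-\widehat\Xi(t)-\widehat D(t)\Bigr|\le\eps_n,\qquad |t|\le e^{n/20}. \]
\end{lemma}

\begin{proof}
Put $X=e^{n/3}$, $d=\lfloor X^{1/50}\rfloor$ and $G=\lfloor X^{1/20}\rfloor$. All primes in $\cC_n$ exceed $X$. Divide $J_n$ into consecutive cells $I_1,\dots,I_M$ of equal length $\eta\in[X^{-1/4},2X^{-1/4}]$, and divide each cell into subcells of length between $X^{-1/3}$ and $2X^{-1/3}$. Choose $a_p$, constant on subcells, so that $\nu=\sum_{\cC_n}a_p[p]-D\,du$ has mass zero on each subcell. By \eqref{res}, $|a_p|\le1/4$.

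For $i\le M-G$ let $W_i=I_i\cup\dots\cup I_{i+G}$. Consider the polynomials $f$ of degree at most $d$ with the norm $\|f\|=\sup_{W_i}|f|$. Markov's inequality gives $|f'|\le2d^2\|f\|/(G\eta)$ on $W_i$, and $d^2/G$ is small. Hence $\|f\|$ is at most twice the largest modulus of the $\pi_n$-averages of $f$ over $I_{i+1},\dots,I_{i+G}$. By the Hahn--Banach theorem every linear functional $\varphi$ on these polynomials has a representation
\begin{equation}\label{hb}
\varphi(f)=\sum_{r=i+1}^{i+G}\frac{c_r}{\pi_n(I_r)}\int_{I_r}f\,d\pi_n,\qquad\sum|c_r|\le2\|\varphi\|,
\end{equation}
with real $c_r$ if $\varphi$ is real.

We treat $i=1,\dots,M-G$ in turn. We keep current values $a_p'$, initially equal to $a_p$, and check below that $|a'_p|\le1/2$ throughout. At step $i$ consider the vectors $(y_p)$, indexed by the primes of $\cC_n$ with $\log p\in I_i$, whose coordinates lie in the convex hull of $\mu_l$ and for which $\sum(y_p-a_p')[p]$ annihilates the polynomials of degree at most $d$. They form a nonempty compact convex set, cut out by at most $2d+2$ real linear equations. A coordinate outside $\mu_l$ can be moved in two opposite directions, so an extreme point has at most $2d+2$ such coordinates. Replacing them by $1$ defines $\chi(p)$ on this cell. The measure
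\[ \varphi_i=\nu|_{I_i}+\sum_{p\in\cC_n,\ \log p\in I_i}(\chi(p)-a_p')[p], \]
viewed as a functional on our polynomials, has norm
\[ \ll\eta X^{-1/3}\,\frac{d^2}{G\eta}+\frac dX\ll X^{-1/3}. \]
Represent it by \eqref{hb}, and subtract $c_r/\pi_n(I_r)$ from the current values on $I_r$, $i<r\le i+G$. A cell is altered at most $G$ times, so its values change in total by $\ll GX^{-1/3}n^{A+1}/\eta\ll X^{-1/30}n^{A+1}$. This is less than $1/4$, as required.

The measure $\omega_i=\varphi_i-\sum_rc_r\pi_n|_{I_r}/\pi_n(I_r)$ is supported in $W_i$, has variation at most $1$, and annihilates polynomials of degree at most $d$. For $|t|\le e^{n/20}$ we have $|t||W_i|\le1$, so $|\widehat\omega_i(t)|\le1/(d+1)!$ by Taylor's formula. Put $\chi(p)=1$ on the last $G$ cells, and
\[ \Xi=\sum_{p\in\cC_n}\chi(p)[p]-D\,du-\sum_i\omega_i . \]
By construction $\Xi$ vanishes on the first $M-G$ cells, and $\|\Xi\|\ll G\eta n^{-A}$, which is less than $X^{-1/5}$. Finally, $M/(d+1)!\le\eps_n$.
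\end{proof}

\heading{Construction of the character}

We need real even continuous kernels $K_n$, supported in $[-1/3,1/3]$, such that for large $n$
\begin{equation}\label{ker}
\begin{gathered}
0\le\widehat K_n\le1\ \text{ on }\mathbb R,\\
1-\widehat K_n(t)\le\eps_n\quad(|t|\le T_n),\qquad \widehat K_n(t)\le\eps_nt^{-2}\quad(|t|\ge T_{n+1}).
\end{gathered}
\end{equation}
To get them, let $\widehat K_n$ be the convolution of the indicator function of the interval $|t|\le(T_n+T_{n+1})/2$ with the probability density proportional to $(\sin(t/h)/(t/h))^{2r}$, where $h=T_n^{3/4}$ and $r=\lceil T_n^{1/2}\rceil$. This density has spectrum in $[-2r/h,2r/h]$ and is at most $(h/|t|)^{2r}$, which gives \eqref{ker}.

We define measures $P_n$, $C_n$, $\Xi_n$ by induction, with $C_n=\Xi_n=0$ for $n\le n_1$. Put
\begin{gather*}
P_n=F_n+\Xi_{n-1}+\sum_{k\ge2}\ \sum_{\deg p=n/k}\frac{\chi(p)^k}{kp^k}\delta_{k\log p},\\
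C_n=\sum_{p\in\cC_n}\chi(p)[p]-\Xi_n,\qquad Q_n=P_n+C_n .
\end{gather*}
Define $N_n$ by the identity of formal power series over the convolution algebra
\[ \sum_{n\ge0}N_nw^n=\exp\sum_{n\ge1}Q_nw^n , \]
and write
\[ N_n=Q_n+B_n,\qquad M_n=P_n+B_n=N_n-C_n . \]
The measure $B_n$ is a combination of convolutions of at least two of $Q_1,\dots,Q_{n-1}$. Thus $M_n$ is known before $\chi$ is defined on $\cC_n$. The measures $Q_n$ and $N_n$ are supported in $J_n$. For $n\ge3$ the measures $P_n$ and $M_n$ are supported in the smaller interval $[(n+2)/3,3n-2]$.

Let $n_0$ be an integer, large in terms of $n_1$ and $\Delta$. For $n>n_1$ we obtain $\Xi_n$ and the values of $\chi$ on $\cC_n$ by applying Lemma \ref{round} to
\begin{equation}\label{rule}
D_n=-K_n*P_n\quad(n\le n_0),\qquad D_n=-K_n*M_n\quad(n>n_0).
\end{equation}
These functions are supported in $J_n$, and all our measures are real if $l=2$. The point to be proved is that $|D_n|\le n^{-2A}$.

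We first record what holds as long as the construction continues. The prime powers in $P_n$ are at least $e^{n/3}$, so their total mass is $O(e^{-n/6})$. Hence, for large $n$,
\begin{equation}\label{junk}
\|P_n-F_n\|+\|\Xi_n\|\le\tfrac12e^{-n/16},\qquad |\widehat P_n(t)|\le e^{-n/16}\quad(|t|\le e^{n/20}).
\end{equation}
Also $\|C_n\|\ll n^{-A}$ by \eqref{res}, so $\|C_n\|\le1/n$ because $n_1$ is large. Consequently there is an integer $C_0$, depending on $q$ but not on $A$, $n_1$ or $n_0$, such that
\begin{equation}\label{tv}
\|P_n\|+\|C_n\|\le C_0/n,\qquad \|N_n\|,\ \|M_n\|\le(n+1)^{C_0}.
\end{equation}
The second bound follows by comparison with $(1-w)^{-C_0}$. We now fix $A=\max(C_0,10)$.

For $n_1<n\le n_0$ the inequality $|D_n|\le n^{-2A}$ follows from \eqref{ker} and \eqref{junk} by Fourier inversion. Lemma \ref{round} then gives
\begin{equation}\label{fb0}
|\widehat Q_n(t)-(1-\widehat K_n(t))\widehat P_n(t)|\le\eps_n\qquad(|t|\le e^{n/20}).
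\end{equation}
For each $j>n_0$ that has been treated we have $|\widehat C_j+\widehat K_j\widehat M_j|\le\eps_j$ on $|t|\le e^{j/20}$. By \eqref{ker} and \eqref{tv} it follows that
\begin{equation}\label{fb}
\begin{aligned}
|\widehat C_j(t)|&\le\eps_j^{2/3}&&(T_{j+1}\le|t|\le e^{j/20}),\\
|\widehat N_j(t)|&\le|\widehat M_j(t)|+\eps_j&&(|t|\le e^{j/20}),\\
|\widehat N_j(t)|&\le\eps_j^{2/3}&&(|t|\le T_j).
\end{aligned}
\end{equation}
The next lemma, with \eqref{ker} and \eqref{tv}, gives $|D_n|\le n^{-2A}$ for $n>n_0$. So the construction never stops.

\begin{lemma}\label{key}
Let $n>n_0$, and suppose that the construction has been carried out in all degrees less than $n$. Then
\[ \int_{|t|\le T_{n+1}}|\widehat M_n(t)|\,dt\le n^{-3A}. \]
\end{lemma}

\begin{proof}
For $|t|\le T_{n+1}$ let $m(t)$ be the least integer $m>n_0$ with $|t|\le T_{m+1}$. Fix $m$ with $n_0<m\le n$ and consider the points $t$ with $m(t)=m$. Put
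\[ V_j=\widehat Q_j(t)\quad(j<m),\qquad V_m=\widehat P_m(t). \]
Besides $|V_j|\le C_0/j$, we have
\begin{equation}\label{V}
|V_j|\le m^{-A/2}\quad(j>m^{9/10}),\qquad |V_j|\le e^{-j/17}\quad(j>m/2500).
\end{equation}
Indeed, in the first case $|t|\le e^{j^{6/5}}$, so $V_j\ll j^{-A}$ by Lemma \ref{lfree}, \eqref{junk} and the bound for $\|C_j\|$. In the second case $|t|\le e^{2am}\le e^{j/20}$, and we use \eqref{junk}. For $j\le n_0$ we add \eqref{fb0}. For $n_0<j<m$ we add the first line of \eqref{fb}, which applies because $|t|>T_{j+1}$.

Let $\kappa_*=50A(\log m)/m$ and $\kappa_0=1/400$. For $\kappa_*\le\kappa\le\kappa_0$ call $t$ \emph{$\kappa$-good} if
\[ |V_j|\le e^{-21\kappa j}\qquad\text{for all } j\le m\text{ with }\kappa j>\tfrac1{20}\log m . \]
This property persists when $\kappa$ decreases. By \eqref{V} the inequality always holds for $j>m/2500$. For $\kappa=\kappa_*$ and the remaining $j$ we have $j>m^{9/10}$ and $e^{-21\kappa j}\ge m^{-A/2}$. So every $t$ is $\kappa_*$-good. Let $\kappa(t)$ be the supremum of the $\kappa$ for which $t$ is $\kappa$-good.

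\emph{Step 1.} We show that
\begin{equation}\label{point}
|\widehat M_n(t)|\le|\widehat P_n(t)|+e^{-\kappa(t)n/2}.
\end{equation}
Let $t$ be $\kappa$-good, and consider $\sum_{j\le m}|V_j|e^{\kappa j}$. The terms with $\kappa j>\frac1{20}\log m$ are at most $1/m$ each. So are the other terms with $j>m^{9/10}$, by \eqref{V}. The rest contribute at most
\[ C_0(1+\log m)\min\bigl(e^{\kappa m^{9/10}},m^{1/20}\bigr). \]
Treating separately $\kappa\le m^{-9/10}$, where we use $A\ge C_0$, and $\kappa>m^{-9/10}$, we find that the whole sum is at most $\kappa m/10$. Hence the function
\[ \mathcal A(w)=\exp\sum_{j\le m}V_jw^j=\sum_{j\ge0}A_jw^j \]
satisfies
\[ |A_j|\le e^{\kappa m/10-\kappa j},\qquad |\mathcal A(w)|\ge e^{-\kappa m/10}\quad(|w|\le e^\kappa). \]
Here $A_j=\widehat N_j(t)$ for $j<m$, and $A_m=\widehat M_m(t)$. This proves \eqref{point} if $n=m$.

If $n>m$, put $\mathcal N(w)=\sum_{j<n}\widehat N_j(t)w^j$. Since
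\[ \exp\sum_{j<n}\widehat Q_j(t)w^j=\mathcal N(w)+\widehat B_n(t)w^n+O(w^{n+1}), \]
the coefficient of $w^n$ in $\log\mathcal N$ is $-\widehat B_n(t)$. By \eqref{fb}, $|\widehat N_m(t)|\le|A_m|+\eps_m$, and $|\widehat N_j(t)|\le\eps_j^{2/3}$ for $m<j<n$. So for $|w|\le e^{\kappa/2}$
\[ |\mathcal N-\mathcal A|\le2\sum_{j\ge m}e^{\kappa m/10-\kappa j/2}+\sum_{j\ge m}\eps_j^{2/3}e^j\ll me^{-2\kappa m/5}. \]
As $\kappa m\ge50A\log m$, it follows that $|\mathcal N/\mathcal A-1|\le1/2$ in this disc. The polynomial $\log\mathcal A$ has degree less than $n$. Cauchy's inequality for $\log(\mathcal N/\mathcal A)$ therefore gives $|\widehat B_n(t)|\le e^{-\kappa n/2}$, and \eqref{point} follows.

\emph{Step 2.} We show that
\begin{equation}\label{meas}
\operatorname{meas}\{t:\ m(t)=m,\ \kappa(t)<\kappa\}\ll me^{\kappa m/4}.
\end{equation}
For such a $t$ there is a $j\le m/2500$ with $m<e^{20\kappa j}$ and $|V_j|>e^{-21\kappa j}$. Fix this $j$, which is necessarily large. Then $V_j$ is the sum of three terms:
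\begin{itemize}
\item a Dirichlet polynomial $S(t)=\sum c_pp^{-1-it}$, with $p\ge e^{j/3}$, $|c_p|\le1$ and $\sum|c_p|/p\le1$;
\item the Fourier transform of $-q\mathbf 1_{(j-1,j]}$;
\item a term of modulus at most $e^{-j/16}\le\frac13e^{-21\kappa j}$, by \eqref{junk}.
\end{itemize}
By Plancherel's theorem the second term exceeds $\frac13e^{-21\kappa j}$ in modulus on a set of measure $O(e^{42\kappa j})$.

For the first term take $k=\lceil6am/j\rceil$, so that $k\le m$ and $jk\le46am$. The coefficients $\alpha_r$ of $S^k=\sum\alpha_rr^{-it}$ are supported on $r\ge e^{jk/3}\ge T_{m+1}$, and they satisfy $r|\alpha_r|\le k!$ and $\sum|\alpha_r|\le1$. The mean value theorem for Dirichlet polynomials gives
\[ \int_{|t|\le T_{m+1}}|S|^{2k}dt\ll\sum_r(T_{m+1}+r)|\alpha_r|^2\ll k!\le e^{20\kappa jk}. \]
So $|S|>\frac13e^{-21\kappa j}$ on a set of measure $\ll9^ke^{62\kappa jk}\le e^{63\kappa jk}\le e^{\kappa m/4}$. Summing over $j$ proves \eqref{meas}.

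\emph{Step 3.} By \eqref{meas},
\[ \int_{m(t)=m}e^{-\kappa(t)m/2}dt\ll T_{m+1}e^{-\kappa_0m/2}+m^2\int_{\kappa_*}^{\kappa_0}e^{-\kappa m/4}d\kappa\ll m^{1-12A}. \]
Since $(n-m)/m\ge\log(n/m)$, we also have $e^{-\kappa_*(n-m)/2}\le(m/n)^{12A}$. Thus the integral of $e^{-\kappa(t)n/2}$ over the set $m(t)=m$ is $O(mn^{-12A})$. Summing over $m$, and using \eqref{point} and \eqref{junk}, we bound the integral in the lemma by $O(n^{2-12A}+T_{n+1}e^{-n/16})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{discr}]
Every prime has now received a value in $\mu_l$. The measures $\Xi_n$ cancel in $\sum Q_n$. So for $s=1+iz$ with $\Re s>1$ we have, with absolute convergence,
\[ R(s):=\frac{\zeta_\chi(s)}{E_q(s)}=\exp\sum_{n\ge1}\widehat Q_n(z)=\sum_{n\ge0}\widehat N_n(z). \]
For all complex $z$,
\begin{equation}\label{triv}
|\widehat N_n(z)|\le(n+1)^{C_0}e^{3n|\Im z|}.
\end{equation}
In either halfplane the segment $[-T_n,T_n]$ has harmonic measure at least $1/2$ at the points with $|z|\le T_n$. By the last line of \eqref{fb} and the two constants theorem, for $n>n_0$ the bound \eqref{triv} improves at these points by the factor $\eps_n^{1/3}$. In particular,
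\begin{equation}\label{tiny}
|\widehat N_n(z)|\le\eps_n^{1/4}\qquad(n>n_0,\ |z|\le T_n^{1/3}).
\end{equation}
For given $z$ this covers all terms except those with $n\ll_{n_0}\log(|z|+2)$, to which we apply \eqref{triv}. Hence $R$ is entire and belongs to $\cE$.

It remains to exclude zeroes in $\Delta$. Let $Q_n^*$ and $N_n^*$ be the measures produced by using the first rule in \eqref{rule} for all $n>n_1$. They do not depend on $n_0$, and we may take $Q_n=Q_n^*$ for $n\le n_0$. By \eqref{fb0} and the argument just given, $\widehat{Q_n^*}$ satisfies the bound \eqref{tiny} for large $n$. So $\sum\widehat{N_n^*}$ converges locally uniformly to the zero-free entire function $\exp\sum\widehat{Q_n^*}$. By \eqref{tiny}, $R$ tends to this function uniformly on $\overline\Delta$ as $n_0\to\infty$. Thus $R$ has no zeroes in $\Delta$ when $n_0$ is large.
\end{proof}

\heading{Laplace transforms with prescribed zeroes}

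In this section $z=x+iy$ is a multiple of $s-1$, and $x^-=\max(0,-x)$. We first treat a finite portion of $Z$, after rescaling.

\begin{lemma}\label{block}
Let $C\ge2$ and $\delta=1/(16C)$. Let $W$ be a finite nonempty multiset in $\Re z<0$ such that $120\le h_0\le|\lambda|\le h_1$ for $\lambda\in W$, and
\[ \sup_y\sum_{\lambda\in W}\Re\frac1{iy-\lambda}\le C,\qquad\sum_{\lambda\in W}e^{C\Re\lambda}\le C . \]
If $B$ is large in terms of $C$, there is an entire function $\Phi$ such that $1-\Phi$ vanishes on $W$ and, with implied constants depending only on $C$,

\textup{(i)} $\sup_y|\Phi(x+iy)|+\int|\Phi(x+iy)|\,dy\ll e^{-B(x+3\delta)}$ for $x\ge-\delta$, and $\int|y\Phi(iy)|\,dy\ll h_1$;

\textup{(ii)} $|\Phi(z)|\le e^{2B|x|}$ for all $z$;

\textup{(iii)} $\Phi(z)\ll e^{2B|x|-h_0/120}$ for $|z|\le h_0/10$.

\noindent If $W$ is symmetric, $\Phi$ can be taken real on the real axis.
\end{lemma}

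\begin{proof}
We begin by completing $W$ to the zero set of a function of sine type, with an atomization argument as in \cite{LS}. Put $m(\tau)=\pi^{-1}\sum\Re(i\tau-\lambda)^{-1}$. Divide $\mathbb R$ into intervals $I_j$ of mass one for the measure $(C-m(\tau))d\tau$. Their lengths are $\asymp1$. Let $\tau_j$ be their centres of mass, and
\[ H(z)=\sum_j\int_{I_j}\bigl(\log|z-i\tau_j|-\log|z-i\tau|\bigr)(C-m(\tau))\,d\tau . \]
By Taylor's formula the $j$-th term is $O(\operatorname{dist}(z,iI_j)^{-2})$. So $H$ is bounded for $|x|\ge\delta$, and it is bounded above everywhere. Let
\[ G(z)=\sum_{\lambda\in W}\log\Bigl|\frac{z-\lambda}{z+\bar\lambda}\Bigr|\quad(x\le0),\qquad G(z)=0\quad(x\ge0). \]
The Laplacian of $G$ is $2\pi\sum\delta_\lambda$ minus the measure $2\pi m(\tau)d\tau$ on the imaginary axis. Hence the Laplacian of $G+H+2\pi Cx^-$ is $2\pi(\sum\delta_\lambda+\sum\delta_{i\tau_j})$, and there is an entire function $S$ with
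\[ \log|S|=G+H+2\pi Cx^- . \]
Its zeroes in $x<0$ are exactly $W$, and $|S(z)|\ll e^{2\pi Cx^-}$.

Let $d(y)=\operatorname{dist}(iy,W)$. The first hypothesis gives $d(y)\ge1/C=16\delta$. Let $\Gamma$ be the Lipschitz curve $w=-d(y)/4+iy$, oriented upwards. It lies in $\Re w\le-4\delta$ and has $W$ on its left. On $\Gamma$ we have $|w-\lambda|\ge\frac34|iy-\lambda|$, so
\[ -G(w)=\frac12\sum_\lambda\log\Bigl(1+\frac{4\Re w\,\Re\lambda}{|w-\lambda|^2}\Bigr)\le\frac89Cd(y)\le2\pi C|\Re w| . \]
Thus $|S|\gg1$ on $\Gamma$. For $B\ge32C$ the second hypothesis gives
\[ \int e^{-Bd(y)/16}dy\le\sum_\lambda e^{B\Re\lambda/32}\int e^{-B|y|/32}dy\ll1 . \]
Since $d(y)\ge16\delta$ and $|w|\le h_1+2d(y)$, it follows that
\begin{equation}\label{gam}
\int_\Gamma e^{B\Re w}|dw|\ll e^{-3B\delta},\qquad\int_\Gamma e^{B\Re w}|w|\,|dw|\ll h_1 .
\end{equation}

Put $\omega(z)=(1-e^{-z})/z$, so that $|\omega(z)|\le e^{x^-}\min(1,2/|z|)$. With $J=\lceil h_0/120\rceil$ let $\Omega(z)=\omega(z)^2\omega(z/J)^J$, and define
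\[ \Phi(z)=S(z)\sum_\lambda\operatorname*{Res}_{w=\lambda}\frac{e^{B(w-z)}\,\Omega(z-w)}{S(w)\,(z-w)}, \]
where each point of $W$ is taken once. For $z$ near $\lambda$, integration over a small circle around $\lambda$ shows that the residue at $\lambda$ equals $1/S(z)$ plus an analytic function. So $\Phi$ is entire and $1-\Phi$ vanishes on $W$. For $z$ to the right of $\Gamma$,
\begin{equation}\label{Phi}
\Phi(z)=\frac{S(z)e^{-Bz}}{2\pi i}\int_\Gamma\frac{e^{Bw}\,\Omega(z-w)}{S(w)\,(z-w)}\,dw .
\end{equation}
Indeed, the contour can be closed by vertical segments far to the left, on which $|S|\gg1$ and $e^{Bw}$ is exponentially small.

For $x\ge-\delta$ and $w\in\Gamma$ we have $\Omega(z-w)/(z-w)\ll(1+|z-w|)^{-3}$. So (i) follows from \eqref{gam} and \eqref{Phi}. In particular $|\Phi|\le1/2$ for $x\ge-\delta$ when $B$ is large.

The residue formula shows that $\Phi(z)e^{2Bz}$ is bounded in the left halfplane, provided $B\ge2\pi C+3$. The Phragm\'en--Lindel\"of principle then gives (ii).

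On $\Gamma$ we have $|w|\ge\max(|y|,(h_0-|y|)/4)\ge h_0/5$. So for $|z|\le h_0/10$ formula \eqref{Phi} applies, and
\[ |\Omega(z-w)|\le e^{3|x|}(20J/h_0)^J\le e^{3|x|}3^{-J}. \]
This gives (iii). In the symmetric case replace $\Phi(z)$ by $\frac12(\Phi(z)+\overline{\Phi(\bar z)})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
We may assume $C\ge2$. Let $L_k=2^k$ and $Y_k=\exp L_k$, and let $k_0$ be large. For $k>k_0$ put
\[ W_k=\{L_k(\rho-1):\ \rho\in Z,\ Y_{k-1}<|\rho|\le Y_k\}. \]
Conditions (L) and (D) with $T=Y_k$ give the hypotheses of Lemma \ref{block}, with $h_0=L_k(Y_{k-1}-1)$ and $h_1=2L_kY_k$. Let $\Phi_k$ be the resulting function, for one large $B$ independent of $k$, and let $\Phi_k=0$ if $W_k$ is empty. Put
\[ E^\infty(s)=\prod_{k>k_0}\bigl(1-\Phi_k(L_k(s-1))\bigr). \]
By (iii), the $k$-th factor is $1+O(e^{-L_k})$ when $Y_{k-1}\ge500B(|s|+2)$. The other factors have $L_k\ll_B\log(|s|+2)$, and we bound them by (ii). Hence $E^\infty\in\cE$. If $k_0$ is large, $E^\infty$ has no zeroes in $\Delta$.

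The function
\[ \phi_k(v)=\frac1{2\pi i}\int_{\Re z=x}\log(1-\Phi_k(z))\,e^{zv}dz \]
does not depend on $x\ge-\delta$, by (i). Letting $x\to+\infty$ shows that it vanishes for $v\le B$. Taking $x=-\delta$ gives $\phi_k(v)\ll e^{-2B\delta-\delta v}$. By Fourier inversion $E^\infty=E_{q^\infty}$, where
\[ q^\infty(u)=\sum_{k>k_0}L_k^{-1}\phi_k(u/L_k),\qquad u|q^\infty(u)|\ll e^{-2B\delta}\sum_k\frac u{L_k}e^{-\delta u/L_k}\ll e^{-2B\delta}. \]
So $u|q^\infty(u)|\le1/8$ for large $B$. The $k$-th term of $q^\infty$ equals $\int g^{(k)}(\tau)e^{i\tau u}d\tau$ with $2\pi g^{(k)}(\tau)=\log(1-\Phi_k(iL_k\tau))$. By (i), $\int|g^{(k)}|\ll1/L_k$ and $\int|\tau g^{(k)}|\ll Y_k$. Only the terms with $BL_k\le U$ matter on $[0,U]$, so \eqref{adm} holds for $q^\infty$.

Finitely many points $\rho$ remain, and we attach a separate factor to each, repeated according to multiplicity. Put $z=s-1$ and $z_0=\rho-1$. Let $\vartheta$ be a smooth probability density supported in $[1,2]$, and let
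\[ \Theta(u)=\int_{-\infty}^u\vartheta,\qquad \theta(z)=\int\vartheta(u)e^{-(z-z_0)u}du . \]
The function
\[ e_\infty(z)=\exp\Bigl(-\int_1^\infty\Theta(u)e^{-(z-z_0)u}\frac{du}u\Bigr) \]
has logarithmic derivative $\theta(z)/(z-z_0)$. It is therefore entire, and its only zero is a simple one at $z_0$. In every right halfplane $e_\infty(z)-1\ll_je^{-x}(1+|y|)^{-j}$ for all $j$. Hence $e_\infty(z)=1+\int f(u)e^{-zu}du$, where $f$ is smooth, vanishes for $u\le1$, and decays faster than any exponential. Put
\[ e_M(z)=1+\int f(u)\bigl(1-\Theta(u-M)\bigr)e^{-zu}du-c_M\theta(z), \]
with $c_M$ chosen so that $e_M(z_0)=0$. As $M\to\infty$ we have $c_M\to0$, and $e_M\to e_\infty$ uniformly in every right halfplane. So for large $M$ the only zero of $e_M$ in a given right halfplane is a simple one at $z_0$.

Clearly $e_M(s-1)\in\cE$. In a halfplane slightly larger than $x\ge0$ we have $\log e_M(z)\ll e^{-x}(1+|y|)^{-3}$. As before, $\log e_M$ is the Laplace transform of a continuous function which vanishes on $[0,1]$, decays exponentially and satisfies \eqref{adm}. Adding these finitely many functions to $q^\infty$ gives the required $q$. It is real when $Z$ is symmetric, provided the same $M$ is used at conjugate points.
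\end{proof}

\heading{Necessity of the conditions}

Let $F=\zeta_\chi$ be as in (a) or (c). Implied constants may now depend on $F$, $l$ and $\alpha$. It suffices to prove (L) and (D) for large $T$. Put $L=\log T$ and let $|t|\le2T$.

We use Landau's lemma \cite[Lemma 6.3]{MV}. It states that if $f$ is analytic and $|f|\le e^M|f(s_0)|$ for $|s-s_0|\le r_3$, and $r_1<r_2<r_3$, then
\[ \frac{f'}f(s)=\sum_{|\rho-s_0|\le r_2}\frac1{s-\rho}+O(M/r_3),\qquad|s-s_0|\le r_1 . \]
The sum is over the zeroes of $f$, and the constant depends on the ratios of the radii. Take $s_0=2+it$. In case (a) take the radii $T$, $5T$, $10T$, so that $M\ll TL$. In case (c) take fixed radii with $1<r_1<2-\alpha<r_2<r_3<2-\alpha'$. In both cases there is a fixed $r_0>0$ such that
\begin{equation}\label{lan}
\frac{F'}F(s)=\sum_{\rho\in Z_t}\frac1{s-\rho}+O(L),\qquad|s-1-it|\le2r_0,
\end{equation}
where $Z_t$ consists of the zeroes of $F$ in $|s-2-it|\le r_2$. As $|F'/F(1+r+it)|\le1/r+O(1)$, we get
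\begin{equation}\label{pos}
\sum_{\rho\in Z_t}\Re\frac1{1+r+it-\rho}\ll L,\qquad1/L\le r\le r_0 .
\end{equation}

Suppose that $F$ has a zero with $|\gamma|\le T$ and $1-\beta\le\lambda/L$, where $0<\lambda<1$. Put $\eta=\sqrt\lambda/L$. By \eqref{lan},
\begin{equation}\label{pret}
\sum_n\frac{\Lambda(n)}{n^{1+\eta}}\bigl(1+\Re\chi(n)n^{-i\gamma}\bigr)\le\frac1\eta-\frac1{\eta+1-\beta}+O(L)\ll L .
\end{equation}
Apply the inequality $1-\Re w^{2l}\le4l^2(1-\Re w)$, $|w|=1$, to $w=-\chi(n)n^{-i\gamma}$. This gives
\[ -\frac{\zeta'}\zeta(1+\eta)+\Re\frac{\zeta'}\zeta(1+\eta+2il\gamma)\ll L . \]
If $|\gamma|\ge2$, the second term is $O(L)$. Then $1/\eta\ll L$, that is, $\lambda\gg1$. Only finitely many zeroes near the line $\Re s=1$ have $|\gamma|<2$. So $1-\beta\gg1/L$ for all $\rho\in Z$ with $|\rho|\le T$.

Consequently, for $\rho\in Z_t$ the term in (L) is bounded by a constant times the corresponding term of \eqref{pos} with $r=1/L$. In case (a) this accounts for all terms. In case (c) the other terms have $|\gamma-t|\gg1$. By Jensen's formula there are $O(L)$ of them with $\gamma$ in any unit interval, so they contribute $O(L)$. For $|t|>2T$ each term is smaller than at $\pm2T$. This proves (L).

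\begin{lemma}\label{detect}
There is a constant $C_1\ge3000$ with the following property. Let $1/L\le r\le r_0/200$ and $|v|\le2T$, and let $N\ge C_1rL$ be an integer. Put $X=e^{N/(1000r)}$, $Y=e^{100N/r}$ and
\[ S(y,v)=\sum_{X<n\le y}\chi(n)\Lambda(n)n^{-1-iv}. \]
If $F$ has a zero within distance $r$ of $1+iv$, then
\[ r^2\int_X^Y|S(y,v)|\frac{dy}y\ge e^{-10N}. \]
\end{lemma}

\begin{proof}
Put $z_\rho=r/(1+r+iv-\rho)$ for $\rho\in Z_v$. By \eqref{pos}, $\sum|z_\rho|^2\ll rL$. So at most $N$ of these numbers exceed $1/200$ in modulus, and at least one has modulus $\ge1/2$.

Tur\'an's second main theorem \cite{ST} states that for any $z_1,\dots,z_N$ there is an integer $k\in[N,2N)$ with
\[ \Bigl|\sum_jz_j^{k+1}\Bigr|\ge\bigl(\max_j|z_j|/50\bigr)^{k+1}. \]
Apply it to the numbers exceeding $1/200$, padded with zeroes. The other $z_\rho$ contribute $O(200^{-k}rL)$ to the power sum. Differentiate \eqref{lan} $k$ times at $1+r+iv$, using Cauchy's inequality for the error term. With $w_k(y)=y^ke^{-y}/k!$ we obtain
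\[ r\Bigl|\sum_n\frac{\chi(n)\Lambda(n)}{n^{1+iv}}w_k(r\log n)\Bigr|\ge100^{-k-1}-O(200^{-k}N). \]
We have $w_k(y)\le300^{-k}$ for $y\le N/1000$, and $w_k(y)\le300^{-k}e^{-y/4}$ for $y\ge100N$. So the terms with $n\le X$ or $n>Y$ contribute $O(300^{-k}N)$. In the remaining range we sum by parts. The boundary term is again $O(300^{-k}N)$, and $|w_k'|\le1$. Since $100^2<e^{10}$, the lemma follows when $C_1$ is large.
\end{proof}

Take $N=\lceil C_1rL\rceil$, so that $X\ge T^3$. Gallagher's lemma \cite[Theorem 1]{G} and the Brun--Titchmarsh inequality give, for $y\le Y$,
\[ \int_{-2T}^{2T}|S(y,v)|^2dv\ll T^2\int_{X/2}^Y\Bigl(\sum_{x<n\le xe^{1/T}}\frac{\Lambda(n)}n\Bigr)^2\frac{dx}x\ll\log Y . \]
By Lemma \ref{detect} and the Cauchy--Schwarz inequality, the set of $v\in[-2T,2T]$ for which $1+iv$ is within distance $r$ of a zero has measure
\[ \ll e^{20N}r^4(\log Y)^3\ll rN^3e^{20N}. \]
A zero with $\beta\ge1-r/2$ and $|\gamma|\le T$ contributes an interval of length $r$ to this set. By \eqref{pos} each $v$ lies in $O(rL)$ such intervals. Hence there are at most $T^{C_2r}$ such zeroes, for $1/L\le r\le r_0/200$ and a constant $C_2$.

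Summing over $r=1/L,2/L,\dots$ shows that, for large $C$, the points with $1-\beta\le r_0/800$ contribute $O(1)$ to (D). By (L) with $t=0$ there are $O(T^2L)$ other points with $|\rho|\le T$, and they also contribute $O(1)$. This proves (D) and completes the proof of Theorem \ref{main}.

\medskip
The condition $\chi^l=1$ was used only after \eqref{pret}. For a general character suppose that two zeroes, counted with multiplicity, satisfy the hypothesis of \eqref{pret}. Combining the two inequalities gives
\[ \frac1\eta-\Re\frac1{\eta+i(\gamma_1-\gamma_2)}\ll L, \]
so $|\gamma_1-\gamma_2|\ll\lambda^{1/4}\eta$ if $\lambda$ is small. Then both zeroes contribute almost $1/\eta$ to $\Re F'/F(1+\eta+i\gamma_1)$ in \eqref{lan}, which is impossible. Hence, for some $c>0$, only $O(\log\log T)$ zeroes up to height $T$ have $(1-\beta)\log(|\gamma|+2)<c$. The other zeroes satisfy (L) and (D) by the proof above.

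\begin{proof}[Proof of Corollary \ref{c1}]
In such a strip the terms of (L) are $\asymp(1+|\gamma-t|)^{-2}$. So (L) is equivalent to the stated condition. That condition implies (D), since $Z$ then has $O(T\log T)$ points up to height $T$. Finally, every real $\alpha<1$ is a zero of some $\zeta_\chi\in\cE$ with $\chi=\pm1$, and each of these functions has countably many zeroes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The points $1-2^{-k}\pm i\exp(2^k)$, $k\ge1$, satisfy (L) and (D). Let $\chi$ be given by Theorem \ref{main} with $l=2$ and a disc containing $1$. The bound for $\sum_{n\le x}\chi(n)$ follows from Perron's formula. Apply Lemma \ref{detect} with $v=T=\exp(2^k)$, $r=1/L$ and $N=L=2^k$. Then $\sqrt{\log X}\ge L/32$ and $\log Y=100L^2$. If the sum over primes were $O(xe^{-400\sqrt{\log x}})$, partial summation would give
\[ S(y,v)\ll TL^2e^{-400L/32}\ll e^{-11L},\qquad X\le y\le Y . \]
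For large $k$ this contradicts the lemma.
\end{proof}

\end{document}
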